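\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem \ref{main-ap}}
\newtheorem*{theoremB}{Theorem \ref{converse}}
\newtheorem*{theoremC}{Theorem \ref{main-k}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Add}{\operatorname{Add}}

\title{On envelopes and parametrized noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

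\begin{document}

\begin{abstract}
We determine the rings over which every module has an absolutely pure envelope.

\begin{theorem*}
For an arbitrary ring $R$ the following are equivalent.
\begin{enumerate}
\item Every left $R$-module has an absolutely pure envelope.
\item For every $n$ and every finitely generated $K\subseteq R^n$ there is a homomorphism $\varphi$ from $R^n$ to a finitely presented module such that $\varphi$ is injective on $K$ and $\varphi[R^n]/\varphi[K]$ is noetherian.
\end{enumerate}
\end{theorem*}

We also prove the converse of Enochs' existence theorem for envelopes, both for all Ext-orthogonal classes closed under unions of chains and for the $\kappa$-injective modules. Over a ring of finite uniform dimension, $\aleph_n$-injective envelopes exist exactly when there are at most $n+1$ limit models. Finally, we solve two problems of Eklof and Mazari-Armida about limit cardinals.
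\end{abstract}

\maketitle

\section{Introduction}

Limit models \cite{ks} take the place of saturated models in abstract elementary classes. Mazari-Armida \cite{ma} showed that in the class of modules with embeddings they measure the failure of the ascending chain condition. For regular $\kappa$, a limit model of length $\kappa$ is $\kappa$-injective, and it is injective exactly when all left ideals have fewer than $\kappa$ generators. This was later placed in an abstract setting in \cite{bm}.

A limit model is a very large $\kappa$-injective extension, and it is natural to ask for a minimal one. It is observed in \cite[3.10]{ma} that, unless the ring is $(<\kappa)$-noetherian, no notion of $\kappa$-injective hull can have all the good properties of the injective hull. This does not settle when $\kappa$-injective \emph{envelopes}, in the sense of Enochs \cite{en}, exist.

The countable case of this question is much older. Absolutely pure (or FP-injective) modules coincide with the $\aleph_0$-injective ones over coherent rings. Absolutely pure preenvelopes always exist. Absolutely pure envelopes exist over noetherian rings and over von Neumann regular rings, and Trlifaj \cite{tr} showed that they can fail to exist over Pr\"ufer domains. As far as we know, the rings that have them had not been characterized. Our first objective is to do this, with no assumption on the ring.

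\begin{theoremA}
The following are equivalent.
\begin{enumerate}
\item Every left $R$-module has an absolutely pure envelope.
\item For every $n$ and every finitely generated $K\subseteq R^n$ there is a homomorphism $\varphi$ from $R^n$ to a finitely presented module such that $\varphi$ is injective on $K$ and $\varphi[R^n]/\varphi[K]$ is noetherian.
\item A module $M$ is absolutely pure whenever $\Ext(X,M)=0$ for every locally noetherian FP-projective module $X$.
\end{enumerate}
\end{theoremA}

Our second objective is to explain why envelopes exist when they do. The standard source of envelopes is a theorem of Enochs (Fact \ref{enochs}), which produces them from a class of cokernels closed under direct limits. For covers, the converse of the corresponding theorem is Enochs' conjecture. Angeleri H\"ugel, \v{S}aroch and Trlifaj \cite{ast} proved it for cotorsion pairs whose right class is closed under direct limits. For envelopes, the closest results we know concern divisible modules over domains \cite{ba} and $1$-tilting classes over commutative rings \cite{bl}. We prove the converse over all rings.

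\begin{theoremB}
Assume $\B=\Sc^\perp$ is closed under unions of chains. The following are equivalent.
\begin{enumerate}
\item Every module has a $\B$-envelope.
\item There is a class $\D\subseteq{}^\perp\B$ closed under direct limits such that every module embeds in a member of $\B$ with cokernel in $\D$.
\end{enumerate}
\end{theoremB}

The hypothesis holds whenever $\Sc$ consists of finitely presented modules. The $\kappa$-injective modules need not satisfy it, but a different argument gives the same equivalence for them (Theorem \ref{torsion}). We do not know whether the equivalence holds for every Ext-orthogonal class. Over coherent rings the criterion becomes a condition on left ideals.

\begin{theoremC}
Assume $R$ is left coherent and $\kappa$ is regular. The following are equivalent.
\begin{enumerate}
\item Every left $R$-module has a $\kappa$-injective envelope.
\item For every $(<\kappa)$-generated left ideal $I$ there is a left ideal $J$ such that $I\cap J=0$ and every left ideal containing $I\oplus J$ is $(<\kappa)$-generated.
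\end{enumerate}
\end{theoremC}

Over a ring of finite uniform dimension, coherent or not, $\aleph_n$-injective envelopes exist if and only if there are at most $n+1$ limit models (Corollary \ref{count}). In general, $\kappa$-injective envelopes can exist over rings which are not $(<\kappa)$-noetherian (Example \ref{interval}). We also solve the two problems posed in \cite{ma}, one of which is due to Eklof \cite{ek} (Theorem \ref{singular}).

All the results on the necessity of our conditions come from one idea. Given an envelope $M\subseteq B$, we show that $B$ is also the envelope of many modules between $M$ and $B$. For Theorem \ref{converse} this uses the fact that a minimal approximation cannot have a nonzero locally split kernel. That argument was used for covers by Bazzoni, Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{bps}.

Section 2 collects the notions and known results that we need. Section 3 contains the main results.

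\section{Basic Results and Notions}

\subsection{Module theory}
Rings are associative with unity and modules are left modules. We write $E(M)$ for the injective envelope of $M$. A map is \emph{over $M$} if it fixes $M$ pointwise. Chains are well-ordered.

For a class of modules $\Sc$, let
\[
\Sc^\perp=\{B:\Ext(S,B)=0\text{ for all }S\in\Sc\},\qquad
{}^\perp\Sc=\{A:\Ext(A,S)=0\text{ for all }S\in\Sc\}.
\]
\emph{Throughout the paper, $\B=\Sc^\perp$ and $\A={}^\perp\B$.} A module is \emph{$\Sc$-filtered} if it is the union of a continuous chain that starts at $0$ and whose successive quotients are isomorphic to members of $\Sc$.

\begin{fact}[Eklof; Eklof and Trlifaj \cite{et}; see {\cite[Chapter 6]{gt}}]\label{et}\
\begin{enumerate}
\item Every $\A$-filtered module is in $\A$.
\item If $\Sc$ is a set, then every module $M$ has an extension $B\in\B$ with $B/M$ $\Sc$-filtered.
\item If $\Sc$ is a set containing $R$, then $\A$ consists of the direct summands of $\Sc$-filtered modules.
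\end{enumerate}
\end{fact}

\begin{defin}
Let $\kappa$ be an infinite cardinal, and let $\Sc_\kappa$ be the set of modules $R/I$ where $I$ is a left ideal generated by fewer than $\kappa$ elements.
\begin{enumerate}
\item The modules in $\Sc_\kappa^\perp$ are called \emph{$\kappa$-injective} \cite{es}.
\item $R$ is \emph{left $(<\kappa)$-noetherian} if all its left ideals are $(<\kappa)$-generated. The least such infinite $\kappa$ is denoted by $\gamma(R)$.
\item If $\Sc$ is a set of representatives of the finitely presented modules, then the members of $\B$ are called \emph{absolutely pure} and the members of $\A$ are called \emph{FP-projective}.
\end{enumerate}
\end{defin}

So $M$ is absolutely pure if and only if every map to $M$ from a finitely generated submodule of some $R^n$ extends to $R^n$. In that case the same holds with any finitely presented module in place of $R^n$.

The next lemma is a special case of Hill's lemma \cite[Chapter 7]{gt}.

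\begin{lemma}\label{hill}
Assume $G$ is filtered by finitely presented modules. Then every finite subset of $G$ lies in a finitely presented submodule $H$ such that $G/H$ is filtered by finitely presented modules.
\end{lemma}
\begin{proof}
We use induction on the length of the filtration. The limit step is immediate, so assume $G'\subseteq G$ satisfies the conclusion and $G/G'$ is finitely presented. Lift the generators of a finite presentation of $G/G'$ to $g_1,\dots,g_m\in G$. Choose $H'\subseteq G'$ as in the conclusion, so large that it contains the values of the finitely many relations at $g_1,\dots,g_m$ and that $H=H'+\sum_i Rg_i$ contains the given finite set. Then $H\cap G'=H'$. Hence $H/H'\cong G/G'$ and $G/H\cong G'/H'$.
\end{proof}

\begin{lemma}\label{coh}
Assume $R$ is left coherent, $\kappa$ is regular and $G$ is $\Sc_\kappa$-filtered. Then the annihilator of each element of $G$ is $(<\kappa)$-generated.
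\end{lemma}
\begin{proof}
Call $H$ \emph{good} if every map from a $(<\kappa)$-generated module to $H$ has a $(<\kappa)$-generated kernel. It is enough to show that $G$ is good.

A $(<\kappa)$-generated module is a union of fewer than $\kappa$ finitely generated submodules. Since $\kappa$ is regular, goodness can therefore be tested on maps from the modules $R^n$. So unions of chains of good modules are good. Extensions of good modules are good, as one sees by taking two kernels in succession.

It remains to consider $R/I\in\Sc_\kappa$. A map $R^n\to R/I$ lifts to some $f:R^n\to R$. Its kernel is a union of fewer than $\kappa$ modules $f^{-1}[I_0]$ with $I_0\subseteq I$ finitely generated. Each of these is finitely generated by coherence.
\end{proof}

\subsection{Envelopes}
A map $M\to B$ with $B\in\B$ is a \emph{$\B$-preenvelope} if every map from $M$ to a member of $\B$ factors through it. Since $\B$ contains the injective modules, we may treat preenvelopes as inclusions. A preenvelope $M\subseteq B$ is a \emph{$\B$-envelope} if every endomorphism of $B$ over $M$ is an automorphism.

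\begin{fact}[{\cite[Chapter 5]{gt}}]\label{basic}\
\begin{enumerate}
\item If $M\subseteq B\in\B$ and $B/M\in\A$, then $M\subseteq B$ is a $\B$-preenvelope.
\item (Wakamatsu) If $M\subseteq B$ is a $\B$-envelope, then $B/M\in\A$.
\item If $M$ has a $\B$-envelope and $M\subseteq B$ is a $\B$-preenvelope, then there is a direct summand $B'$ of $B$ such that $M\subseteq B'$ is a $\B$-envelope.
\end{enumerate}
\end{fact}

\begin{fact}[Enochs; {\cite[2.2.2]{xu}}]\label{enochs}
Assume $\D\subseteq\A$ is closed under direct limits. If $M\subseteq B\in\B$ and $B/M\in\D$, then $M$ has a $\B$-envelope.
\end{fact}

The statement in \cite{xu} is about the extensions of $M$ with cokernel in $\D$. It says that if all of them map over $M$ to one of them, then there is such an extension $G$ whose endomorphisms over $M$ are automorphisms. In Fact \ref{enochs} all of them map to $B$. Hence $G$ is a direct summand of $B$, and it is an envelope.

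The following is known \cite[\S 1.4]{xu}; we include the short proof.

\begin{lemma}\label{sums}
Assume $\B$ is closed under direct sums and every module has a $\B$-envelope. Then a direct sum of $\B$-envelopes is a $\B$-envelope.
\end{lemma}
\begin{proof}
Let $M_i\subseteq B_i$ be envelopes. Their sum is a preenvelope.

Let $(\theta_{ij})$ be an endomorphism of $B_1\oplus B_2$ over $M_1\oplus M_2$. Then $\theta_{11}$ fixes $M_1$, so it is invertible. The map $\theta_{22}-\theta_{21}\theta_{11}^{-1}\theta_{12}$ fixes $M_2$, so it is invertible too. Hence $(\theta_{ij})$ is invertible, and the lemma holds for finite sums.

In general, write $\bigoplus_i B_i=B'\oplus D$ as in Fact \ref{basic}(3), and let $t$ be the projection onto $B'$. Any $d\in D$ lies in a finite subsum $B_s$. Restricting $t$ to $B_s$ and projecting back to $B_s$ gives an endomorphism which fixes $\bigoplus_{i\in s}M_i$ and kills $d$. So $d=0$.
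\end{proof}

\subsection{Limit models}
Let $\lambda\geq|R|+\aleph_0$, and let $M\subseteq N$ be modules of cardinality $\lambda$. Then $N$ is \emph{universal over $M$} if every extension of $M$ of cardinality $\lambda$ embeds in $N$ over $M$. A \emph{$\lambda$-limit model} is the union of a continuous chain of modules of cardinality $\lambda$, of limit length less than $\lambda^+$, in which each successor is universal over its predecessor. They exist, for instance, when $\lambda=2^{|R|+\aleph_0}$.

\begin{fact}[{\cite[3.14, 3.16, 3.17]{ma}}]\label{limits}
Assume $n<\omega$, $\lambda\geq(|R|+\aleph_0)^+$ and $\lambda$-limit models exist. There are at most $n+1$ of them up to isomorphism if and only if $R$ is left $(<\aleph_n)$-noetherian.
\end{fact}

\section{Main results}

\subsection{Envelopes and direct limits}
We begin with the lemma that allows us to enlarge the base of an envelope.

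\begin{lemma}\label{key}
Assume $\B$ is closed under unions of chains and every module has a $\B$-envelope. Let $M\subseteq B$ be a $\B$-envelope and $X=B/M$. Let $Y$ be the union of a chain $\{Y_\beta:\beta<\delta\}$ of direct summands of $X$, and let $M'$ be the preimage of $Y$ in $B$. Then $M'\subseteq B$ is a $\B$-envelope.
\end{lemma}
\begin{proof}
We build increasing chains $\{P_\beta:\beta<\delta\}$ and $\{C_\beta:\beta<\delta\}$ with $X\subseteq P_\beta$ and $C_\beta\subseteq P_\beta$. Write $P_{<\beta}=X\cup\bigcup_{\alpha<\beta}P_\alpha$ and $C_{<\beta}=\{0\}\cup\bigcup_{\alpha<\beta}C_\alpha$. We require:
\begin{enumerate}
\item $C_\beta\in\B$;
\item $P_\beta=X+C_\beta$ and $X\cap C_\beta=Y_\beta$;
\item $P_\beta/P_{<\beta}\in\A$.
\end{enumerate}

\fbox{Construction} At step $\beta$, let $G=Y_\beta+C_{<\beta}\subseteq P_{<\beta}$. By the modular law $X\cap G=Y_\beta$. Let $G\subseteq C_\beta$ be an envelope, and let $P_\beta$ be the pushout of $P_{<\beta}\supseteq G\subseteq C_\beta$. Then $P_{<\beta}\cap C_\beta=G$ and $P_\beta/P_{<\beta}\cong C_\beta/G$. The three conditions follow.

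\fbox{Enough} Let $P=\bigcup_\beta P_\beta$ and $C=\bigcup_\beta C_\beta$. Then $C\in\B$, $P=X+C$ and $X\cap C=Y$. Since $X\in\A$, Fact \ref{et}(1) gives $P\in\A$. Moreover, $P_\beta/C_\beta\cong X/Y_\beta$ is isomorphic to a summand of $X$, and $P/P_\beta$ is $\A$-filtered. So $P/C_\beta\in\A$. As $C_\beta\in\B$, it follows that \emph{each $C_\beta$ is a direct summand of $P$}.

Write $\bar b$ for the class in $X$ of $b\in B$, and define
\[
u:M'\to B\oplus C,\quad u(m)=(m,\bar m),\qquad\qquad
q:B\oplus C\to P,\quad q(b,c)=c-\bar b .
\]
The map $q$ is onto and its kernel is $u[M']$. Hence $u$ is a preenvelope. By Fact \ref{basic}(3) there is a summand $B'$ of $B\oplus C$ such that $u:M'\to B'$ is an envelope. Let $t:B\oplus C\to B'$ be a retraction, and let $\pi:B'\to B$ be the first projection. Since $\pi u$ is the inclusion of $M'$ in $B$, it is enough to show that $\pi$ is bijective.

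The restriction of $u$ to $M$ extends to a map $w:B\to B'$. The map $\pi w$ fixes $M$, so it is an automorphism. Hence $\pi$ is onto.

Suppose $(0,c)\in B'$. Choose $\beta$ with $c\in C_\beta$ and a retraction $\rho:P\to C_\beta$. Define $h:B'\to B'$ by $h(z)=t(0,\rho q(z))$. Then $h$ vanishes on $u[M']$, so $1-h$ is an automorphism. But $h(0,c)=(0,c)$. Therefore $c=0$.
\end{proof}

Let $\K$ be the class of modules isomorphic to the cokernel of some $\B$-envelope.

\begin{theorem}\label{converse}
Assume $\B=\Sc^\perp$ is closed under unions of chains. The following are equivalent.
\begin{enumerate}
\item Every module has a $\B$-envelope.
\item There is a class $\D\subseteq{}^\perp\B$ closed under direct limits such that every module embeds in a member of $\B$ with cokernel in $\D$.
\end{enumerate}
In this case one can take $\D=\K$, and $\B=\K^\perp$.
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$: This is Fact \ref{enochs}.

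$(1)\Rightarrow(2)$: We have $\K\subseteq\A$ by Fact \ref{basic}(2). To show that $\K$ is closed under direct limits, it is enough to consider systems indexed by ordinals \cite[1.7]{ar}. Let $(X_\alpha,f_{\alpha\beta})_{\alpha\leq\beta<\delta}$ be such a system in $\K$.

Since $\B$ is closed under finite sums and unions of chains, it is closed under direct sums. By Lemma \ref{sums}, $X=\bigoplus_{\alpha<\delta}X_\alpha$ is the cokernel of an envelope $M\subseteq B$. Let $Y_\beta$ be the kernel of the split epimorphism $\bigoplus_{\alpha\leq\beta}X_\alpha\to X_\beta$ given by the maps $f_{\alpha\beta}$. The $Y_\beta$ form a chain of direct summands of $X$. If $Y$ is their union, then $X/Y$ is the direct limit of the system. It lies in $\K$ by Lemma \ref{key}.

Finally, a module in $\K^\perp$ is a direct summand of its envelope, so it lies in $\B$.
\end{proof}

If $\Sc$ consists of finitely presented modules, then $\B$ is closed under unions of chains, because a map from a finitely generated module to a union lands in one member of the chain.

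The next result applies to every $1$-tilting class. For commutative rings, compare \cite{bl}. We write $\Add(T)$ for the class of summands of direct sums of copies of $T$.

\begin{cor}
Assume $\B=\Sc^\perp$ is closed under direct sums and quotients. Every module has a $\B$-envelope if and only if there is an exact sequence $0\to R\to T_0\to T_1\to 0$ such that $T_0\in\B$, $T_1\in\A$ and $\Add(T_1)$ is closed under direct limits.
\end{cor}
\begin{proof}
The class $\B$ is closed under unions of chains, since these are quotients of direct sums.

Assume envelopes exist, and let $T_0$ be the envelope of $R$. The class $\K$ is closed under direct sums and direct limits. It is also closed under summands, which are direct limits along idempotents. So a direct limit $L$ of modules $X_i\in\Add(T_1)$ lies in $\K\subseteq\A$. The kernel of $\bigoplus_iX_i\to L$ is a quotient of a direct sum of copies of the $X_i$, so it lies in $\B$. Hence this map splits and $L\in\Add(T_1)$.

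Conversely, write a given module as $M=R^{(I)}/N$. Then $M$ embeds in $T_0^{(I)}/N\in\B$ with cokernel $T_1^{(I)}$. Apply Fact \ref{enochs} with $\D=\Add(T_1)$.
\end{proof}

\subsection{Absolutely pure envelopes}
We now treat absolutely pure and $\kappa$-injective modules together.

\begin{hypothesis}\label{hyp}
$\Sc$ is a set containing $R$, and for all $S\in\Sc$ and $x\in S$ the module $S/Rx$ is isomorphic to a member of $\Sc$.
\end{hypothesis}

This holds for the finitely presented modules and for every $\Sc_\kappa$. We assume it in this subsection and the next.

\begin{lemma}\label{essential}
If $M\subseteq B$ is a $\B$-envelope, then $M$ is essential in $B$.
\end{lemma}
\begin{proof}
By Fact \ref{et}(2) and Fact \ref{basic}, we may assume that $B$ is a submodule of the union $N$ of a continuous chain $\{M_\alpha\}$ with $M_0=M$ and successive quotients in $\Sc$.

Suppose there is a nonzero $x\in B$ with $Rx\cap M=0$. Choose such an $x\in M_{\alpha+1}$ with $\alpha$ as small as possible. Every nonzero element of $Rx$ has the same property, so $Rx\cap M_\alpha=0$.

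Consider the chain $\{M_\beta+Rx\}$. For $\beta\neq\alpha$, its $\beta$th quotient is isomorphic to $M_{\beta+1}/M_\beta$. Its $\alpha$th quotient is $M_{\alpha+1}/(M_\alpha+Rx)$, which is in $\Sc$ by Hypothesis \ref{hyp}. Hence $N/(M\oplus Rx)\in\A$. So the projection $M\oplus Rx\to M\subseteq B$ extends to a map $N\to B$. Its restriction to $B$ fixes $M$ and kills $x$. This contradicts the definition of an envelope.
\end{proof}

Let $\T$ be the class of modules \emph{all of whose quotients} are in $\A$. It is closed under quotients. By Fact \ref{et}(1) it is closed under extensions and direct sums, and hence also under direct limits. So every module $N$ has a largest submodule $t(N)$ in $\T$, and $\Hom(X,N/t(N))=0$ for all $X\in\T$.

\begin{theorem}\label{torsion}
Assume Hypothesis \ref{hyp}. The following are equivalent.
\begin{enumerate}
\item Every module has a $\B$-envelope.
\item Every module embeds in a member of $\B$ with cokernel in $\T$.
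\item $\B=\T^\perp$.
\end{enumerate}
In this case the envelope of $M$ is the preimage of $t(E(M)/M)$ in $E(M)$.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$: Let $M\subseteq B$ be an envelope, let $M\subseteq M'\subseteq B$, and let $M'\subseteq B'$ be an envelope. There are maps $f:B'\to B$ over $M'$ and $g:B\to B'$ over $M$. By Lemma \ref{essential}, $f$ is injective. Since $fg$ fixes $M$, it is an automorphism, so $f$ is onto. Hence $B/M'\cong B'/M'\in\A$. As $M'$ was arbitrary, $B/M\in\T$.

$(2)\Rightarrow(3)$: We have $\B\subseteq\T^\perp$ because $\T\subseteq\A$. By (2), a module in $\T^\perp$ is a summand of a member of $\B$.

$(3)\Rightarrow(1)$: Define $B\subseteq E(M)$ by $B/M=t(E(M)/M)$. For $X\in\T$, the group $\Ext(X,B)$ is a quotient of $\Hom(X,E(M)/B)=0$. So $B\in\B$, and $M\subseteq B$ is a preenvelope.

Let $\theta$ be an endomorphism of $B$ over $M$. It is injective since $M$ is essential, so $\theta[B]\in\B$. Also $B/\theta[B]\in\A$, being a quotient of $B/M$. So $\theta[B]$ is an essential direct summand of $B$, and $\theta$ is onto.
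\end{proof}

The next lemma turns this into a chain condition. Its test module is a variant of the one in the Bass--Papp theorem; compare \cite[3.4]{ma}.

\begin{lemma}\label{noeth}
Assume that either $\kappa$ is regular and $\Sc=\Sc_\kappa$, or $\kappa=\aleph_0$ and $\Sc$ represents the finitely presented modules.
\begin{enumerate}
\item If $U$ is a finitely generated submodule of some $X\in\T$, then all submodules of $U$ are $(<\kappa)$-generated.
\item Assume every module has a $\B$-envelope. Let $K\subseteq F=R^n$ with $F/K\in\A$, and let $B$ be the envelope of $K$. Then there is $\psi:F\to B$ over $K$. If $J=\ker\psi$, then $K\cap J=0$, the module $F/(K\oplus J)$ embeds in $B/K$, and all its submodules are $(<\kappa)$-generated.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $U$ contains a strictly increasing chain $\{V_\alpha:\alpha<\kappa\}$. Let $V$ be its union, and let $C$ be the submodule of $\prod_{\alpha<\kappa}E(V/V_\alpha)$ consisting of the elements of bounded support. Every $(<\kappa)$-generated submodule of $C$ lies in a bounded subproduct, which is injective. So $C\in\B$.

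Since $X/V\in\A$, the map $V\to C$ given by $v\mapsto(v+V_\alpha)_{\alpha<\kappa}$ extends to $X$. The image of $U$ lies in a bounded subproduct. Hence $V=V_\alpha$ for some $\alpha$, a contradiction.

(2) The map $\psi$ exists because $\Ext(F/K,B)=0$. As $\psi$ fixes $K$, we have $\psi^{-1}[K]=K\oplus J$. So $F/(K\oplus J)$ embeds in $B/K$. The proof of Theorem \ref{torsion} shows that $B/K\in\T$, and (1) applies.
\end{proof}

A module is \emph{locally noetherian} if its finitely generated submodules are noetherian.

\begin{theorem}\label{main-ap}
The following are equivalent.
\begin{enumerate}
\item Every left $R$-module has an absolutely pure envelope.
\item For every $n$ and every finitely generated $K\subseteq R^n$ there is a homomorphism $\varphi$ from $R^n$ to a finitely presented module such that $\varphi$ is injective on $K$ and $\varphi[R^n]/\varphi[K]$ is noetherian.
\item A module $M$ is absolutely pure whenever $\Ext(X,M)=0$ for every locally noetherian FP-projective module $X$.
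\end{enumerate}
\end{theorem}
\begin{proof}
Let $\B$ be the class of absolutely pure modules.

$(1)\Rightarrow(2)$: Let $F=R^n$ and take $\psi:F\to B$ as in Lemma \ref{noeth}(2). It is injective on $K$, and $\psi[F]/\psi[K]\cong F/(K\oplus J)$ is noetherian. It remains to embed $\psi[F]$ in a finitely presented module.

The pushout of $F\supseteq K\subseteq B$ contains $B$, and it is an extension of $B/K\in\A$ by $F$. So it lies in $\A$. By Fact \ref{et}(3), $B$ embeds in a module filtered by finitely presented modules. Now apply Lemma \ref{hill}.

$(2)\Rightarrow(1)$: Given $M$, we build a continuous chain $\{M_\alpha\}$ inside $E(M)$, starting with $M_0=M$. Suppose $M_\alpha$ is not absolutely pure. Choose a finitely generated $K\subseteq R^n$ and a map $h:K\to M_\alpha$ which does not extend to $R^n$. Let $\varphi:R^n\to N$ be given by (2), and let $P=\varphi[R^n]$. Since $\varphi$ is injective on $K$, there is $g:P\to E(M)$ such that $g\varphi$ extends $h$. Let $M_{\alpha+1}=M_\alpha+g[P]$. It properly contains $M_\alpha$, by the choice of $h$. So the construction ends with an absolutely pure module $B\subseteq E(M)$.

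\emph{Claim.} If $M\subseteq M'\subseteq B$ and $C$ is absolutely pure, then every map $M'\to C$ extends to $B$.

We extend along the chain $\{M'+M_\alpha\}$, taking unions at limits. At step $\alpha$, with the notation above, let $P'=g^{-1}[M'+M_\alpha]$. Then $\varphi[K]\subseteq P'\subseteq P$, so $P'$ is finitely generated because $P/\varphi[K]$ is noetherian. As $N$ is finitely presented, every map $P'\to C$ extends to $N$, and in particular to $P$. Since $M'+M_{\alpha+1}$ is the pushout of $P\supseteq P'\xrightarrow{g}M'+M_\alpha$, the Claim follows.

Taking $M'=M$ shows that $M\subseteq B$ is a preenvelope. An endomorphism $\theta$ of $B$ over $M$ is injective, so $\theta[B]$ is absolutely pure. By the Claim, the identity of $\theta[B]$ extends to $B$. Hence $\theta[B]$ is an essential direct summand of $B$, and $\theta$ is onto.

$(1)\Leftrightarrow(3)$: By Theorem \ref{torsion}, it is enough to show that $\T$ is the class of locally noetherian FP-projective modules. One inclusion is Lemma \ref{noeth}(1).

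For the other, let $X\in\A$ be locally noetherian. We first show that $X/U\in\A$ for every finitely generated $U\subseteq X$. Write $X$ as a summand of a module $G$ filtered by finitely presented modules, and choose $H\supseteq U$ as in Lemma \ref{hill}. Then $H/U$ is finitely presented, so $G/U\in\A$, and $X/U$ is a summand of $G/U$.

Now let $Y\subseteq X$ be arbitrary and $C\in\B$. Since $\Ext(X,C)=0$, to prove $\Ext(X/Y,C)=0$ we must extend a given map $Y\to C$ to $X$. Let $f:Y'\to C$ be a maximal extension of it, and let $x\in X$. The module $U=Y'\cap Rx$ is finitely generated. So the restriction of $f$ to $U$ extends to $X$, and in particular to $Rx$. Hence $f$ extends to $Y'+Rx$. Therefore $Y'=X$.
\end{proof}

The two classical cases are the extremes of Condition (2). Over a left noetherian ring one takes $\varphi$ to be the identity. Over a von Neumann regular ring one takes a projection onto $K$.

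\subsection{$\kappa$-injective envelopes and the number of limit models}
Over a left coherent ring, the absolutely pure modules are the $\aleph_0$-injective ones \cite{es}. So the case $\kappa=\aleph_0$ of the next result is a simpler form of Theorem \ref{main-ap} for these rings.

\begin{theorem}\label{main-k}
Assume $R$ is left coherent and $\kappa$ is regular. The following are equivalent.
\begin{enumerate}
\item Every left $R$-module has a $\kappa$-injective envelope.
\item For every $(<\kappa)$-generated left ideal $I$ there is a left ideal $J$ such that $I\cap J=0$ and every left ideal containing $I\oplus J$ is $(<\kappa)$-generated.
\end{enumerate}
The implication from (2) to (1) holds for every ring.
\end{theorem}
\begin{proof}
Let $\Sc=\Sc_\kappa$.

$(1)\Rightarrow(2)$: Apply Lemma \ref{noeth}(2) to $I\subseteq R$ to get $J$. The module $R/(I\oplus J)$ embeds in a member of $\A$, and hence in an $\Sc_\kappa$-filtered module. By Lemma \ref{coh}, $I\oplus J$ is $(<\kappa)$-generated. All submodules of $R/(I\oplus J)$ are $(<\kappa)$-generated as well, so (2) follows.

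$(2)\Rightarrow(1)$: By Theorem \ref{torsion}, it is enough to show that each $M\in\T^\perp$ is $\kappa$-injective. Let $I$ be $(<\kappa)$-generated, let $f:I\to M$, and take $J$ as in (2). Every quotient of $R/(I\oplus J)$ is in $\Sc_\kappa$, so $R/(I\oplus J)\in\T$. Hence the map $I\oplus J\to M$ that is $f$ on $I$ and $0$ on $J$ extends to $R$.
\end{proof}

When the uniform dimension is small, coherence is not needed and the criterion reduces to the chain condition of \cite{ma}.

\begin{cor}\label{count}
Assume $\kappa$ is regular and $R$ contains no direct sum of $\kappa$ nonzero left ideals. Then every module has a $\kappa$-injective envelope if and only if $R$ is left $(<\kappa)$-noetherian.

In particular, if $R$ has finite left uniform dimension and $n<\omega$, the following are equivalent.
\begin{enumerate}
\item Every module has an $\aleph_n$-injective envelope.
\item $R$ is left $(<\aleph_n)$-noetherian.
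\item There are at most $n+1$ non-isomorphic $\lambda$-limit models for every $\lambda\geq(|R|+\aleph_0)^+$.
\end{enumerate}
For $n=0$ they are also equivalent to the existence of absolutely pure envelopes.
\end{cor}
\begin{proof}
If $R$ is left $(<\kappa)$-noetherian, then $\kappa$-injective modules are injective by Baer's criterion, so envelopes exist. For $\kappa=\aleph_0$ the same holds for absolutely pure modules.

Conversely, assume envelopes exist in one of the two cases of Lemma \ref{noeth}, and let $L$ be a left ideal. A maximal independent family of nonzero cyclic submodules of $L$ has fewer than $\kappa$ members. Its sum $I$ is essential in $L$. Apply Lemma \ref{noeth}(2) to $I\subseteq R$ to get $J$. Then $L\cap J=0$, so $L/I$ embeds in $R/(I\oplus J)$. Hence $L/I$ is $(<\kappa)$-generated, and so is $L$.

The equivalence with (3) is Fact \ref{limits}.
\end{proof}

The assumption on the uniform dimension cannot be removed.

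\begin{example}\label{interval}
Let $\kappa$ be regular, and let $R$ be the Boolean ring of clopen subsets of the ordinal space $[0,\kappa]$. The ideal $\mathfrak m$ of clopen sets that omit $\kappa$ is not $(<\kappa)$-generated. Any ideal not contained in $\mathfrak m$ contains some $(\delta,\kappa]$. It is therefore $(<\kappa)$-generated, since $[0,\delta]$ has fewer than $\kappa$ clopen subsets.

Let $I$ be $(<\kappa)$-generated. If $I\not\subseteq\mathfrak m$, take $J=0$. Otherwise all members of $I$ lie in some $[0,\delta]$ with $\delta<\kappa$, and we let $J$ be generated by $(\delta,\kappa]$. In both cases Condition (2) of Theorem \ref{main-k} holds. So every module has a $\kappa$-injective envelope, although $R$ is not $(<\kappa)$-noetherian.
\end{example}

\subsection{Limit cardinals}
We finish with the two problems of \cite{ma}. Problem 2.9 there asks for rings such that $\gamma(R)$ is a given uncountable limit cardinal. Problem 3.9, taken from \cite{ek}, asks for an $\aleph_\omega$-injective module which is not $\aleph_{\omega+1}$-injective. Parts (1) and (2) below provide these examples.

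For regular $\kappa$, every $\kappa$-injective module is injective if and only if $R$ is left $(<\kappa)$-noetherian \cite[3.6]{ma}. Part (3) shows that this fails at every singular cardinal.

\begin{theorem}\label{singular}\
\begin{enumerate}
\item For every uncountable limit cardinal $\kappa$ there is a valuation domain $R$ with $\gamma(R)=\kappa$.
\item For every infinite cardinal $\kappa$ there is a Boolean ring with a $\kappa$-injective module which is not $\kappa^+$-injective.
\item For every singular cardinal $\kappa$ there is a Boolean ring $R$ with $\gamma(R)=\kappa^+$ over which every $\kappa$-injective module is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Order $\Gamma=\bigoplus_{i<\kappa}\mathbb Ze_i$ by the sign of the last nonzero coefficient. Let $R$ be a valuation domain with valuation $v$ and value group $\Gamma$. Every interval $[0,g]$ of $\Gamma$ has fewer than $\kappa$ elements. If $a\neq0$ lies in an ideal $I$, then $I$ is generated by one element for each value in $v[I]\cap[0,v(a)]$. So $\gamma(R)\leq\kappa$.

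For regular $\mu<\kappa$, the values $e_\mu-e_i$ for $i<\mu$ are positive and strictly decreasing. They give a strictly increasing chain of principal ideals of length $\mu$, whose union is not $(<\mu)$-generated. So $\gamma(R)=\kappa$.

(2) Let $R$ be the ring of finite and cofinite subsets of $\kappa$. Let $M$ be the module of subsets of $\kappa$ of cardinality less than $\kappa$, on which $R$ acts by intersection.

Let $I$ be a $(<\kappa)$-generated ideal. If $I$ contains a cofinite set, then it is a direct summand of $R$, and every map $I\to M$ extends. Otherwise $I$ consists of the finite subsets of some $C$ with $|C|<\kappa$. A map $f:I\to M$ sends each $\{a\}$ to $\{a\}$ or to $\emptyset$. So $f$ is intersection with a subset of $C$, and this subset lies in $M$. Hence $M$ is $\kappa$-injective.

The inclusion in $M$ of the ideal of all finite sets is not intersection with any member of $M$. Hence $M$ is not $\kappa^+$-injective.

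(3) Partition a set $\Omega$ of cardinality $\kappa$ into infinite sets $\Omega_i$, for $i<\operatorname{cf}(\kappa)$, each of cardinality less than $\kappa$. Let $R$ be the Boolean algebra of subsets of $\Omega$ generated by the finite sets and the $\Omega_i$. Let $I_0$ be the ideal of finite sets, and let $I_1$ be the ideal generated by the $\Omega_i$. Then $|R|=\kappa$ and $I_0$ is not $(<\kappa)$-generated, so $\gamma(R)=\kappa^+$.

The modules $I_0$, $I_1/I_0$ and $R/I_1$ are direct sums of simple modules. The annihilators of these simple modules are as follows.
\begin{itemize}
\item For $I_0$, they are principal.
\item For $I_1/I_0$, they are generated by $\Omega\setminus\Omega_i$ together with the singletons of $\Omega_i$.
\item For $R/I_1$, the annihilator is generated by the $\Omega_i$.
\end{itemize}
Thus $R$ is filtered by simple modules in $\Sc_\kappa$, and hence so is every cyclic module. By Fact \ref{et}(1) and Baer's criterion, every $\kappa$-injective module is injective.
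\end{proof}

\end{document}
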